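# Jensen's inequality generates gradient flows, and an ergodic Trotter–Kato formula in metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a lower semicontinuous functional on an arbitrary complete metric space generates a gradient flow, in the sense of the evolution variational inequality, if and only if it satisfies Jensen's inequality at approximate barycenters of three points. We use this criterion to prove the Trotter–Kato formula for proximal steps in every complete metric space. We also prove an almost sure product formula for integral functionals sampled along any stationary ergodic sequence. It holds in all separable Hadamard spaces, in proper spaces and in Wasserstein space, and the functionals may take the value $+\infty$. A final section proves the Birkhoff and Etemadi theorems for inductive means.

## 1. Results

Throughout, $(X,d)$ is a complete metric space and $\lambda\in\mathbb R$.

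### 1.1. Which functionals have a gradient flow?

Let $F:X\to(-\infty,\infty]$ be proper and lower semicontinuous (lsc), with domain $D$. For $x,z\in D$ put
$$W(x,z)=F(x)-F(z)+\frac\lambda2d^2(x,z),\qquad |\partial F|(x)=\limsup_{y\to x}\frac{(F(x)-F(y))_+}{d(x,y)}.$$
The slope is $0$ at isolated points. An *$\mathrm{EVI}_\lambda$ curve* is a continuous $u:[0,\infty)\to X$ with $u(t)\in D$ and
$$\frac12\frac{d^+}{dt}d^2(u(t),z)+W(u(t),z)\le0\qquad\text{for all }t>0,\ z\in D.$$
We say that $F$ *generates an $\mathrm{EVI}_\lambda$ flow* if such a curve $t\mapsto S_tx$ starts at every $x\in\overline D$. In Hilbert and Hadamard spaces this is the usual gradient flow.

The known existence theorems combine convexity of $F$ with a hypothesis on the geometry of $X$. Examples are nonpositive curvature [Ma], a positive upper curvature bound [OP], convexity of $d^2$ along suitable curves [AGS], semiconcavity of $d^2$ together with an angle condition [Sa], and the RCD condition [St2]; see also [R1]. Convexity of $F$ alone is not enough, even in finite-dimensional normed spaces [OS].

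In the other direction, the existence of a flow implies geodesic convexity [DS]. Han, Liu and Zhu showed that it also implies Jensen's inequality at barycenters [HLZ, Theorem 5.2]. Our first theorem is the converse.

For a finitely supported probability measure $\nu$ on $D$, put
$$Q_\nu(x)=\int d^2(x,y)\,d\nu(y),\qquad V(\nu)=\inf_DQ_\nu .$$
We say that *Jensen's inequality holds for $\nu$* if there are $b_n\in D$ with
$$Q_\nu(b_n)\to V(\nu),\qquad \limsup_n F(b_n)\le\int F\,d\nu-\frac\lambda2V(\nu).$$

**Theorem A.** *For a proper lsc functional $F$ on a complete metric space, the following are equivalent.*

*(a) $F$ generates an $\mathrm{EVI}_\lambda$ flow.*

*(b) Jensen's inequality holds for every finitely supported probability measure on $D$.*

*(c) Jensen's inequality holds for every probability measure on at most three points of $D$.*

*(d) For all $x,y,z\in D$ with $|\partial F|(x)<\infty$ and all $\beta\in[0,1]$,*
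$$(1-\beta)W(x,y)+\beta W(x,z)\le|\partial F|(x)\,\ell+\frac{|\lambda|}2\ell^2,$$
*where $\ell\geq0$ and $\ell^2=(1-\beta)d^2(x,y)+\beta d^2(x,z)-\beta(1-\beta)d^2(y,z)$.*

In a geodesic space, Jensen's inequality for two points expresses geodesic convexity. Theorem A says that a third point is exactly what is needed to obtain a flow. It assumes no curvature bound, compactness, separability or existence of geodesics. The implication (a)⇒(b) is essentially that of [HLZ]. To my knowledge, the converse and the criterion (d) are new.

**Corollary 1.** *Suppose that $Q_\nu$ attains its minimum on $X$ whenever $\nu$ is supported on at most three points. Let $f_i$ be densely defined lsc functionals generating $\mathrm{EVI}_{\lambda_i}$ flows. Then $f_1+f_2$, if proper, generates an $\mathrm{EVI}_{\lambda_1+\lambda_2}$ flow. If all $\lambda_i=\lambda$, then $\sup_if_i$, if proper, generates an $\mathrm{EVI}_\lambda$ flow.*

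*Proof.* By [HLZ, Theorem 5.2], $f_i(b)+\frac{\lambda_i}2Q_\nu(b)\le\int f_i\,d\nu$ at every minimizer $b$ of $Q_\nu$. Add these inequalities, or take their supremum, and apply Theorem A. ∎

As another illustration, take a complete separable length space with a fully supported reference probability measure of finite second moment. By [AGS2, Theorem 5.1] and Theorem A, it is $\mathrm{RCD}(K,\infty)$ if and only if the entropy satisfies Jensen's inequality, with $\lambda=K$, for triples in Wasserstein space. Rigidity of the barycentric curvature condition for the entropy is studied in [R2, R3], and I claim no priority for this special case.

### 1.2. The product formula

The Trotter formula for sums of convex functionals is due to Kato and Masuda in Hilbert spaces [KM] and to Stojković in Hadamard spaces [Sto]. Ohta and Pálfia treat CAT(1) spaces under a compactness assumption [OP]. For general metric spaces, Clément and Maas [CM] need a compatibility hypothesis, their $(A_3)$, which bounds the total increase of one functional along the steps of the other.

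Random products of linear semigroups go back to Kurtz [Ku]. For $F=\int f_e\,d\mu(e)$ and i.i.d. samples $e_k$, Pischke [P, Section 7] recently proved that almost surely
$$S_tx=\lim_n\Big(\operatorname{prox}_{\frac t{n^2}f_{e_n}}\circ\dots\circ\operatorname{prox}_{\frac t{n^2}f_{e_1}}\Big)^n(x).\tag{1}$$
He assumes that the $f_e$ are convex and Lipschitz, and that $X$ is a separable Hadamard space which is locally compact or has Hilbert tangent cones.

Fix $\gamma\ge0$. Call $x^+\in\operatorname{dom}f$ an *$h$-step of $f$ from $x$* if
$$(1+\lambda h)\,d^2(x^+,z)+\gamma\,d^2(x,x^+)\le d^2(x,z)+2h\big(f(z)-f(x^+)\big)\qquad(z\in\operatorname{dom}f).\tag{2}$$
Say that $f$ *admits steps* if, for every sufficiently small $h>0$, there is an $h$-step from each point of a dense subset of $X$. The standard examples are these.

- Proximal steps of lsc $\lambda$-convex functions on Hadamard spaces satisfy (2) with $\gamma=1$. So do Jordan–Kinderlehrer–Otto steps on $\mathcal P_2(\mathbb R^d)$ for lsc functionals that are $\lambda$-convex along generalized geodesics with arbitrary base [AGS, Chapters 4 and 9].
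- If $f$ is densely defined and has an $\mathrm{EVI}_\lambda$ flow, then $S_tx$ is an $h$-step with $\gamma=0$ and $h=\int_0^te^{\lambda s}ds$.
- Let $2f$ be a closed nonnegative quadratic form on a Hilbert space, with operator $A$, and let $\Pi$ project onto $\overline{\operatorname{dom}f}$. Then $e^{-hA}\Pi x$ is an $h$-step with $\lambda=0$ and $\gamma=\frac12$. This follows from (4) below, the spectral theorem and the inequality $1-(1+2s)e^{-2s}\ge(1-e^{-s})^2$.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Say that $X$ *has centers* if, for any three bounded sequences $(z^i_n)_n$ and any convex weights $\theta_i$, the function
$$x\mapsto\sum_{i=1}^3\theta_i\lim_{\mathcal U}d^2(x,z_n^i)$$
attains its minimum on $X$.

Proper spaces have centers by compactness. Hadamard spaces and complete CAT(1) spaces of diameter less than $\pi/2$ have centers by strong convexity of $d^2$. The space $\mathcal P_2(\mathbb R^d)$ also has centers. Indeed, the maximal covariance with a fixed measure in $\mathcal P_2$ is continuous under narrow convergence with bounded second moments. Hence $\lim_{\mathcal U}W_2^2(\cdot,\nu_n)=W_2^2(\cdot,\nu)+\text{const}$, where $\nu$ is the narrow limit, and Wasserstein barycenters exist [AC].

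Now let $(E,\mu)$ be a complete probability space. Let $(f_e)_{e\in E}$ be lsc functionals that admit steps, with common $\lambda$ and $\gamma$. Assume that for some $o\in X$ and some integrable $a:E\to[0,\infty)$,
$$f_e(o)\le a(e),\qquad f_e(x)\ge-a(e)w(x),\qquad\text{where }w(x)=1+d^2(x,o).\tag{3}$$
Then $F=\int f_e\,d\mu(e)$ is proper and lsc in each of the following two cases.

- **Case I.** $X$ is any complete metric space, $E$ is finite, and $\gamma>0$.
- **Case II.** $X$ is separable and has centers, $(e,x)\mapsto f_e(x)$ is measurable, and either $\gamma>0$ or every $f_e$ is densely defined.

**Theorem B.** *In either case, $F$ generates an $\mathrm{EVI}_\lambda$ flow $S$. Let $(e_k)_{k\ge1}$ be stationary and ergodic with marginal $\mu$. Then the following holds on a single event of probability one.*

*Let $h_n\to0$ and $m_n\to\infty$. Let $(e^n_k)_k$ be the periodic repetition of $e_1,\dots,e_{m_n}$, where $m_n=\infty$ is allowed and means $e^n_k=e_k$. Let $x_0^n\to x\in\overline{\operatorname{dom}F}$, and let $x^n_k$ be an $h_n$-step of $f_{e_k^n}$ from $x^n_{k-1}$. Then for every $T>0$,*
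$$\max_{kh_n\le T}d\big(x_k^n,S_{kh_n}x\big)\longrightarrow0 .$$

We record three consequences.

1. Formula (1) holds on every separable Hadamard space, for extended-valued convex integrands satisfying (3), and for ergodic samples. A single pass through the samples is enough:
$$S_tx=\lim_n\operatorname{prox}_{\frac tnf_{e_n}}\circ\dots\circ\operatorname{prox}_{\frac tnf_{e_1}}(x)\quad\text{almost surely}.$$
2. A cyclic order with a uniformly random first letter is stationary and ergodic, and each realization has positive probability. So Case I gives the deterministic Trotter–Kato formula in every complete metric space, locally uniformly in time. For constant step size, hypothesis $(A_3)$ of [CM] is unnecessary.
3. In any separable space with centers, let densely defined $f_1,f_2$ generate EVI flows $S^1,S^2$. Then $(S^2_{t/n}S^1_{t/n})^nx$ converges to the flow of $f_1+f_2$ for every $x\in\overline{\operatorname{dom}(f_1+f_2)}$.

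I do not know whether the last statement holds in spaces without centers.

## 2. Proof of Theorem A

We use the following standard facts [MS, Section 3]. A continuous curve in $\overline D$ is an $\mathrm{EVI}_\lambda$ curve if and only if $F\circ u$ is locally integrable and
$$d^2(u(t),z)-d^2(u(s),z)+2\int_s^tW(u(r),z)\,dr\le0\qquad(s<t,\ z\in D).\tag{4}$$
Two such curves satisfy $d(u(t),\tilde u(t))\le e^{-\lambda t}d(u(0),\tilde u(0))$. The function $F\circ u$ is nonincreasing, and is continuous on $(0,\infty)$. Finally, with $h=\int_0^te^{\lambda s}ds$,
$$(1+\lambda h)\,d^2(u(t),z)\le d^2(u(0),z)+2h\big(F(z)-F(u(t))\big).\tag{5}$$

Put $\kappa=|\lambda|/2$. The triangle inequality gives
$$(1-\beta)d^2(b,y)+\beta d^2(b,z)\ge\beta(1-\beta)d^2(y,z).\tag{6}$$

### (a)⇒(b)⇒(c)

Inequality (5) for one fixed curve and time gives $F\ge-C(1+Q_\nu)$. For small $h$, choose $c\in D$ with $Q_\nu(c)\le V(\nu)+h^2$. Put $b_h=S_tc$, with $t$ related to $h$ as in (5). Integrating (5) against $\nu$ gives
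$$(1+\lambda h)Q_\nu(b_h)+2hF(b_h)\le V(\nu)+h^2+2h\int F\,d\nu .$$
The lower bound on $F$ shows that $Q_\nu(b_h)\to V(\nu)$ as $h\to0$. Since $Q_\nu(b_h)\ge V(\nu)$, we also get $F(b_h)\le\int F\,d\nu-\frac\lambda2V(\nu)+\frac h2$. This proves (b), and (c) is a special case.

### (c)⇒(d)

Let $v=|\partial F|(x)<\infty$, and let $\nu$ be supported on at most two points of $D$. For $t\in(0,1]$ put $\nu_t=(1-t)\delta_x+t\nu$ and
$$U(t)=\frac{V(\nu_t)}t=\inf_{b\in D}\Big[\Big(\frac1t-1\Big)d^2(b,x)+Q_\nu(b)\Big].$$
The function $U$ is nonincreasing, and $V(\nu)\le U\le Q_\nu(x)$.

For each $t<1$, take a sequence $(b_n)$ as in Jensen's inequality for $\nu_t$. It is bounded, so along a subsequence $d(b_n,x)\to t\,q(t)$ for some $q(t)\ge0$. Jensen's inequality says that
$$\liminf_n\big(F(x)-F(b_n)\big)\ge t\Big[F(x)-\int F\,d\nu+\frac\lambda2U(t)\Big].\tag{7}$$

We differentiate $U$ as in De Giorgi's variational interpolation [AGS, Chapter 3]. Using $b_n$ as competitors gives
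$$U(s)\le U(t)+\Big(\frac1s-\frac1t\Big)t^2q(t)^2\qquad\text{for all }s\in(0,1].$$
Hence $U'(t)=-q(t)^2$ wherever $U$ is differentiable. By monotonicity,
$$\int_0^tq(s)^2\,ds\le Q_\nu(x)-U(t).\tag{8}$$

First take $\nu=\delta_z$ and put $r=d(x,z)$. By (6), $(1-t)r^2\le U(t)\le r^2$. So (8) gives $t_k\downarrow0$ with $q(t_k)\le r$. Let $v'>v$. For large $k$, the definition of the slope bounds the left side of (7) at $t=t_k$ by $v't_kr$. Divide by $t_k$, then let $k\to\infty$ and $v'\downarrow v$. This gives
$$W(x,z)\le v\,d(x,z)\qquad\text{for all }z\in D.\tag{9}$$

Now take $\nu=(1-\beta)\delta_y+\beta\delta_z$. By (6), $0\le Q_\nu(x)-U(t)\le\ell^2$, so $\int_0^1q^2\le\ell^2$. By (9) applied to $b_n$, the left side of (7) is at most $vtq(t)-\frac\lambda2t^2q(t)^2$. Therefore
$$\int W(x,\cdot)\,d\nu\le vq(t)-\frac\lambda2tq(t)^2+\frac\lambda2\big(Q_\nu(x)-U(t)\big)\le vq(t)+\frac{\lambda_-}2q(t)^2+\frac{\lambda_+}2\ell^2 .$$
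Integrating over $t\in(0,1)$ and using Cauchy–Schwarz gives (d).

### (d)⇒(a)

Take $y=x$ in (d), so that $\ell=\beta d(x,z)$. Dividing by $\beta$ and letting $\beta\to0$ gives (9) again. In particular, if $|\partial F|(x)\le v$, then
$$F\ge F(x)-v\,d(x,\cdot)-\kappa\,d^2(x,\cdot).$$
Points of finite slope are dense in $D$: apply Ekeland's principle on a small closed ball where $F$ is bounded below. Hence $F$ is bounded below on bounded sets.

As in [MS], we replace exact minimization by Ekeland's principle. Our scheme prescribes the slope and lets it determine the time step.

**Step 1: chains.** Let $|\partial F|(x_0)\le v_0<\infty$ and $0<\varepsilon<\frac12$. Put $\eta=\varepsilon^4$ and $\Lambda=2\kappa+2$. An *$\varepsilon$-chain* from $(x_0,v_0)$ is a sequence $(x_j,v_j,\tau_j)_{j\ge0}$ with $x_j\in D$ and
$$0\le\tau_j\le2\varepsilon^2,\qquad t_j:=\sum_{i<j}\tau_i\to\infty,\qquad|\partial F|(x_j)\le v_j\le v_0e^{\Lambda t_j},$$
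in which each step is of one of two kinds:

- a *rest*: $v_j\le\varepsilon^2$ and $x_{j+1}=x_j$;
- a *move*: $d(x_j,x_{j+1})=v_j\tau_j$ and $W(x_j,x_{j+1})\ge(v_j-2\eta)v_j\tau_j$.

We construct such a chain. If $v_j\le\varepsilon^2$, rest, with $\tau_j=\varepsilon^2$ and $v_{j+1}=v_j$. Otherwise $v_j>2\eta$, and we consider
$$H(z)=F(z)+(v_j-2\eta)\,d(x_j,z)+(\kappa+1)\,d^2(x_j,z).$$
It satisfies $H(z)\ge F(x_j)-2\eta\,d(x_j,z)+d^2(x_j,z)$. Ekeland's principle gives $x_{j+1}$ with
$$H(x_{j+1})\le H(x_j)=F(x_j),\qquad H\ge H(x_{j+1})-\eta\,d(x_{j+1},\cdot).$$
Put $r=d(x_j,x_{j+1})$ and $\tau_j=r/v_j$. The first property gives $r\le2\eta$ and $W(x_j,x_{j+1})\ge(v_j-2\eta)r$. So this is a move, and $\tau_j\le2\varepsilon^2$. The second property gives
$$|\partial F|(x_{j+1})\le v_j-\eta+\Lambda r=v_j(1+\Lambda\tau_j)-\eta=:v_{j+1}.$$

Suppose that $\sum\tau_j<\infty$. Then no rest occurs, because a rest repeats forever. The $v_j$ are positive and bounded, yet $v_n=v_0-n\eta+\Lambda\sum_{j<n}v_j\tau_j\to-\infty$. This contradiction shows that $t_j\to\infty$.

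**Step 2: chains almost satisfy the EVI.** Fix $T$, and let $C$ denote constants depending only on $T,v_0,\lambda$. We claim that every $\varepsilon$-chain satisfies
$$d^2(x_{j+1},z)-d^2(x_j,z)+2\tau_jW(x_j,z)\le C\varepsilon\tau_j\big(1+d^2(x_j,z)\big)\tag{10}$$
for $z\in D$ and $t_j\le T+1$.

For a rest this follows from (9), and for $\tau_j=0$ it is trivial. Otherwise write $x,y,v,\tau$ for $x_j,x_{j+1},v_j,\tau_j$, and put $r=v\tau$. Apply (d) with
$$\beta=\varepsilon\tau .$$
Multiply it by $2\tau$. Use $2r\ell\le r^2+\ell^2$ and $2\tau W(x,y)\ge2r^2-4\eta\tau r$ to get
$$2(1-\beta)r^2-4\eta\tau r+2\tau\beta W(x,z)\le r^2+\ell^2+2\kappa\tau\ell^2 .$$
By definition,
$$\ell^2=(1-\beta)r^2-\beta\big[d^2(y,z)-d^2(x,z)\big]+\beta^2d^2(y,z).$$
Substitute this for the first $\ell^2$ and divide by $\beta$:
$$d^2(y,z)-d^2(x,z)+2\tau W(x,z)\le r^2+\frac{4\eta\tau r}\beta+\beta\,d^2(y,z)+\frac{2\kappa\tau\ell^2}\beta .$$
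Since $d(y,z)\ge|r-d(x,z)|$, we have $\ell\le(1-\beta)r+\beta d(x,z)\le\tau(v+d(x,z))$. The four terms on the right are therefore at most
$$2v^2\varepsilon^2\tau,\qquad4v\varepsilon^3\tau,\qquad\varepsilon\tau\,d^2(y,z),\qquad4\kappa\varepsilon\tau\,(v+d(x,z))^2 .$$
This proves (10).

**Step 3: convergence.** Put $u_\varepsilon(t)=x_j$ for $t\in[t_j,t_{j+1})$. By (9) and the definition of a move, $|F(x_j)-F(x_{j+1})|\le C\tau_j$. So for $s,t\le T+1$,
$$d(u_\varepsilon(s),u_\varepsilon(t))+|F(u_\varepsilon(s))-F(u_\varepsilon(t))|\le C(|t-s|+\varepsilon^2).\tag{11}$$
Summing (10) gives, for $s<t\le T+1$,
$$d^2(u_\varepsilon(t),z)-d^2(u_\varepsilon(s),z)+2\int_s^tW(u_\varepsilon(r),z)\,dr\le C\varepsilon\big(1+d^2(x_0,z)+|F(z)-F(x_0)|\big).\tag{12}$$

Take two chains from $(x_0,v_0)$, with parameters $\varepsilon'\le\varepsilon$. Put $\sigma=\sqrt\varepsilon$ and $p(t)=d^2(u_\varepsilon(t),u_{\varepsilon'}(t))$. On $[t,t+\sigma]$, apply (12) to $u_\varepsilon$ with $z=u_{\varepsilon'}(t+\sigma)$, and to $u_{\varepsilon'}$ with $z=u_\varepsilon(t)$. Add the two inequalities. Using (11) and $W(x,z)+W(z,x)=\lambda d^2(x,z)$, we get
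$$p(t+\sigma)-p(t)\le-2\lambda\sigma\,p(t)+C\sigma^2 .$$
Since $p(0)=0$, iteration and (11) give $p\le C\sqrt\varepsilon$ on $[0,T]$.

Thus $u_\varepsilon$ converges locally uniformly to a continuous curve $u$, for any choice of chains. By (12), lower semicontinuity and Fatou's lemma, $u$ satisfies (4).

For general $x\in\overline D$, approximate $x$ by points of finite slope. The corresponding curves converge locally uniformly by the contraction estimate, and (4) passes to the limit by Fatou's lemma. This proves Theorem A. ∎

The definition of a chain involves only distances, values of $F$ and upper bounds for the slope. This gives the following fact.

**Lemma 2.** *Let $F$ and $F'$ generate $\mathrm{EVI}_\lambda$ flows $S$ and $S'$ on complete spaces $X$ and $X'$. Let $\iota:X\to X'$ be an isometric embedding with $F'\circ\iota=F$ and $|\partial F'|\circ\iota\le|\partial F|$ on $D$. Then $S_t'\circ\iota=\iota\circ S_t$ on $\overline D$.*

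*Proof.* The map $\iota$ sends chains to chains. So the identity holds at points of finite slope, and these are dense in $\overline D$. ∎

## 3. The flow of the averaged functional

We now work in the setting of Theorem B. The main difficulty is that $F$ may be infinite at every iterate, so the iterates cannot serve as test points in (4). We therefore prove the EVI against a relaxation of $F$ on an ultrapower. Ultrapowers were used for the Trotter formula in Hadamard spaces by Stojković [Sto].

Testing (2) with $z=o$ and using (3) shows that every $h$-step of $f_e$ satisfies
$$w(x^+)+\gamma\,d^2(x,x^+)\le w(x)+h\,(4a(e)+|\lambda|)\,w(x^+).\tag{13}$$

### Regularization

In Case I put $\rho=d$. In Case II choose a dense sequence $(p_i)$ with $p_1=o$, and put
$$\rho(x,y)=\sum_{i\ge1}2^{-i}\,|d(x,p_i)-d(y,p_i)| .$$
In both cases $\rho\le d$, and $\rho(x_n,y_n)\to0$ implies $d(x_n,p)-d(y_n,p)\to0$ for every $p\in X$. In particular $\rho$ induces the topology of $X$. The function $w$ is $\rho$-Lipschitz on each ball $B_R=\{d(\cdot,o)\le R\}$. In Case II these balls are totally bounded for $\rho$.

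For $L\in\mathbb N$ define
$$g_L(e,x)=\min\Big\{L,\ \inf_{y\in X}\big[f_e(y)+a(e)w(y)+L\rho(x,y)\big]\Big\},$$
$$G_L(x)=\int\big(g_L(e,x)-a(e)w(x)\big)\,d\mu(e).$$
The function $g_L$ takes values in $[0,L]$ and is $L$-Lipschitz in $x$ for $\rho$. It is measurable in $e$ by the measurable projection theorem. Lower semicontinuity gives $g_L(e,\cdot)\uparrow f_e+a(e)w$, so $G_L\uparrow F$.

### The ultrapower

Let $X^{\mathcal U}$ be the space of bounded sequences $z=[z_n]$ with distance $\lim_{\mathcal U}d(z_n,z'_n)$, where points at distance zero are identified. It is complete and contains $X$ as a closed subspace.

We use the following *diagonal principle*. If $A_L\in\mathcal U$ for all large $L$, then there is $L(n)$, tending to infinity along $\mathcal U$, such that $n\in A_{L(n)}$ for $\mathcal U$-almost all $n$. Indeed, take the largest $L\le n$ with $n\in A_L$.

Define lsc extensions of $f_e$ and $F$ to $X^{\mathcal U}$ by
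$$\hat f_e(z)=\sup_L\lim_{\mathcal U}g_L(e,z_n)-a(e)w(z),\qquad G(z)=\sup_L\lim_{\mathcal U}G_L(z_n).$$
The limit $\lim_{\mathcal U}g_L(e,z_n)$ is uniform in $e$. This holds in Case I because $E$ is finite, and in Case II by total boundedness. Monotone convergence then gives
$$G=\int\hat f_e\,d\mu(e).$$

Clearly $\hat f_e([z_n])\le\lim_{\mathcal U}f_e(z_n)$. Conversely, if $\hat f_e(z)<\infty$, there is a bounded sequence $z_n'\in\operatorname{dom}f_e$ with
$$\lim_{\mathcal U}\rho(z_n,z_n')=0,\qquad\lim_{\mathcal U}f_e(z_n')\le\hat f_e(z).\tag{14}$$
To see this, put $\alpha=\hat f_e(z)+a(e)w(z)$. Apply the diagonal principle to the sets $\{n:g_L(e,z_n)<\alpha+1/L\}$, for $L>\alpha+1$. Then choose $z_n'$ with
$$f_e(z_n')+a(e)w(z_n')+L(n)\rho(z_n,z_n')<\alpha+1/L(n),$$
and put $z_n'=o$ for the remaining $n$.

**Lemma 3.** *Let $Y=X^{\mathcal U}$ in Case I and $Y=X$ in Case II. Let $\nu$ be a probability measure on at most three points of $\operatorname{dom}G$. Then $Q_\nu$ attains its minimum over $Y$ at some point $c$, and*
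$$G(c)+\frac\lambda2Q_\nu(c)\le\int G\,d\nu .$$

*Proof.* In Case II the minimizer exists by hypothesis. In Case I, minimize within $1/n$ in the $n$-th coordinate.

For almost every $e$, the function $\hat f_e$ is finite on the support of $\nu$. Fix such an $e$. For small $h$ there are $c_h',c_h\in Y$ with $d(c,c_h')\le h^2$ and
$$(1+\lambda h)\,d^2(c_h,z)+\gamma\,d^2(c_h',c_h)\le d^2(c_h',z)+2h\big(\hat f_e(z)-\hat f_e(c_h)\big)\tag{15}$$
for all $z\in\operatorname{dom}\hat f_e$. In Case II, take an $h$-step from a point $c_h'$ near $c$, and test (2) with the sequence in (14). In Case I, do the same in each coordinate; the steps form a bounded sequence by (13). In both cases (13) also shows that $c_h$ stays bounded as $h\to0$. Hence $\hat f_e(c_h)$ stays bounded below.

Integrate (15) against $\nu$. Since $Q_\nu(c_h)\ge Q_\nu(c)$ and $Q_\nu(c_h')\le Q_\nu(c)+O(h^2)$, we obtain
$$\gamma\,d^2(c_h',c_h)+2h\Big[\hat f_e(c_h)+\frac\lambda2Q_\nu(c)-\int\hat f_e\,d\nu\Big]\le O(h^2).$$
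If $\gamma>0$, this gives $c_h\to c$. If $\gamma=0$, then (15) gives $\limsup_{h\to0}d(c_h,z)\le d(c,z)$ for $z$ in the dense set $\operatorname{dom}f_e$, so again $c_h\to c$. By lower semicontinuity,
$$\hat f_e(c)+\frac\lambda2Q_\nu(c)\le\int\hat f_e\,d\nu .$$
Now integrate in $e$. ∎

**Proposition 4.** *$F$ generates an $\mathrm{EVI}_\lambda$ flow $S$ on $X$. Moreover, if $u(t)=S_tx$ with $x\in\operatorname{dom}F$, then for all $z\in X^{\mathcal U}$ and $0\le s<t$,*
$$d^2(u(t),z)-d^2(u(s),z)+\int_s^t\big[2F(u(r))+\lambda d^2(u(r),z)\big]dr\le2(t-s)G(z).\tag{16}$$

*Proof in Case I.* By Lemma 3 and Theorem A, $G$ generates an $\mathrm{EVI}_\lambda$ flow $S$ in $X^{\mathcal U}$. Since $G=F$ on $X$, it suffices to show that $S_tx\in X$ for $x\in\operatorname{dom}F$.

Repeat the construction with the product ultrafilter $\mathcal U\otimes\mathcal U$ on the countable set $\mathbb N^2$. This gives a functional $G'$ on $X^{\mathcal U\otimes\mathcal U}$, with a flow $S'$. There are two isometric embeddings of $X^{\mathcal U}$ in this space,
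$$(\iota_1y)_{n,m}=y_n,\qquad(\iota_2y)_{n,m}=y_m,$$
and $G'\circ\iota_k=G$ for $k=1,2$.

We check that they do not increase slopes. Let $v=|\partial G|(y)<\infty$, let $z\in\operatorname{dom}G'$, and put $r=d(z,\iota_ky)$. Consider
$$A_L=\big\{n:\text{ some }b\in X\text{ has }|d(b,y_n)-r|<1/L\text{ and }G_L(b)<G'(z)+1/L\big\}.$$
The coordinates of $z$ show that the preimage of $A_L$ under the $k$-th projection belongs to $\mathcal U\otimes\mathcal U$. So $A_L\in\mathcal U$. The diagonal principle yields $\tilde z\in X^{\mathcal U}$ with $d(\tilde z,y)=r$ and $G(\tilde z)\le G'(z)$. By (9) for $G$,
$$G(y)-G'(z)+\frac\lambda2r^2\le vr.$$
Hence $|\partial G'|(\iota_ky)\le v$.

For $x\in\operatorname{dom}F$ we have $\iota_1x=\iota_2x$. Lemma 2 now gives $\iota_1S_tx=\iota_2S_tx$. Writing $S_tx=[y_n]$, this says
$$\lim_{n\to\mathcal U}\ \lim_{m\to\mathcal U}d(y_n,y_m)=0.$$
So $S_tx$ lies in the closure of $X$, which is $X$.

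*Proof in Case II.* Lemma 3, for measures on $\operatorname{dom}F$, and Theorem A give the flow. Fix $z\in\operatorname{dom}G$ and $\theta\in(0,1)$. For $y\in\operatorname{dom}F$ put
$$V_\theta(y)=\min_{c\in X}\big[(1-\theta)d^2(c,y)+\theta d^2(c,z)\big].$$
This function is continuous, and by (6),
$$\theta(1-\theta)d^2(y,z)\le V_\theta(y)\le\theta d^2(y,z).$$
The upper bound and the triangle inequality give $d(c,y)\le2\theta d(y,z)$ for a minimizer $c$.

Let $t>0$ and $y=u(t)$, and let $c$ be the minimizer from Lemma 3. Use $c$ as a competitor at later times. The EVI with test point $c$, followed by Lemma 3, gives
$$\begin{aligned}\frac{d^+}{dt}V_\theta(u(t))&\le(1-\theta)\big[2F(c)-2F(y)-\lambda d^2(c,y)\big]\\&\le(1-\theta)\big[2\theta(G(z)-F(y))-\lambda V_\theta(y)+4|\lambda|\theta^2d^2(y,z)\big].\end{aligned}$$
The last expression is continuous in $t>0$ and bounded near $0$. Integrate, divide by $\theta$ and let $\theta\to0$. This gives (16). ∎

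## 4. Convergence of the products

We now finish the proof of Theorem B.

### The event of probability one

Let $\chi:E^K\to\mathbb R$ be bounded and measurable, or let $K=1$ and $\chi$ be integrable. Write $\bar\chi=\mathbb E\chi(e_1,\dots,e_K)$. By Birkhoff's theorem, almost surely, for every $\varepsilon>0$ there is $C_\varepsilon$ such that the centered partial sums of length $l$ are at most $\varepsilon l+C_\varepsilon$ in absolute value.

A sum of length $l$ along the periodic word splits into at most $l/m_n+1$ such sums. In each of them, at most $K-1$ windows cross the end of a period. Hence, on the same event, for all $h_n\to0$, $m_n\to\infty$ and $T'<\infty$,
$$\max_{lh_n\le T'}\Big|h_n\sum_{k=1}^l\big(\chi(e^n_k,\dots,e^n_{k+K-1})-\bar\chi\big)\Big|\to0 .\tag{17}$$

In Case I, we require (17) for the indicators of all finite words. It then holds for every $\chi$. We put $D_0=\operatorname{dom}F$.

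In Case II, let $D_0$ be a countable dense subset of $\operatorname{dom}F$. We require (17) for the following countable family.

- The functions $a$ and $(a-L)_+$, for $L\in\mathbb N$.
- The functions $e\mapsto f_e(S_ty)$, for $y\in D_0$ and rational $t\ge0$.
- The indicators of the sets $E_{i,j,M}=\{e:a(e)\le M,\ \inf_{B(p_i,1/j)}f_e<M\}$, for $i,j,M\in\mathbb N$.
- For $K,L,R\in\mathbb N$, the functions
$$\Theta_{K,L,R}(e_1,\dots,e_K)=\sup_{x\in B_R}\Big|\frac1K\sum_{i=1}^K\psi_L(e_i,x)-\int\psi_L(e,x)\,d\mu(e)\Big|,$$
where $\psi_L(e,x)=g_L(e,x)-\min\{a(e),L\}\,w(x)$.

On $B_R$, the functions $\psi_L(e,\cdot)$ are uniformly bounded and uniformly $\rho$-Lipschitz. In both cases it follows that
$$\bar\Theta_{K,L,R}\to0\qquad(K\to\infty).\tag{18}$$
In Case I, apply the ergodic theorem to the frequencies of the letters. In Case II, apply it at the points of a finite $\rho$-net of $B_R$.

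Fix a realization in this event, and trajectories as in Theorem B. We drop the index $n$, and consider only indices $k$ with $kh\le T+4$. The symbol $o(1)$ refers to $n\to\infty$.

### Step 1: a priori bounds

By (17), the sums $h\sum a(e_k)$ are bounded and $\max_kh\,a(e_k)\to0$. So (13) and the discrete Gronwall lemma give $R\in\mathbb N$ and $C$ such that, for large $n$,
$$x_k\in B_R,\qquad\gamma\sum_kd^2(x_{k-1},x_k)\le C.$$
Put $\varphi_k=f_{e_k}(x_k)$ and $\Phi_l=h\sum_{k=1}^l\varphi_k$. By (3) and (17), uniformly in $k\le l$,
$$\Phi_l-\Phi_k\ge-C(l-k)h-o(1).\tag{19}$$

We also claim that
$$h\sum_k\rho(x_{k-1},x_k)\to0 .\tag{20}$$
If $\gamma>0$, this follows from Cauchy–Schwarz.

If $\gamma=0$, we are in Case II with dense domains. Fix $i$ and put $\Delta_k=d(x_k,p_i)-d(x_{k-1},p_i)$, so that $|\Delta_k|\le2R$. When $e_k\in E_{i,j,M}$, test (2) at a point of $B(p_i,1/j)$ where $f_{e_k}<M$. This gives $\Delta_k\le2/j+O(\sqrt h)$, uniformly in such $k$. Therefore
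$$\limsup_n\ h\sum_k(\Delta_k)_+\le(T+4)\big(2/j+2R\,\mu(E\setminus E_{i,j,M})\big).$$
The right side tends to $0$ when $M\to\infty$ and then $j\to\infty$. Since $\sum\Delta_k$ telescopes, $h\sum|\Delta_k|\to0$. Summing over $i$ with weights $2^{-i}$ proves (20).

### Step 2: a lower bound for the energy

Let $\Psi$ be a constant plus a finite linear combination of squared distances to points of $X$. Suppose that $\Psi\le G$ on the closed ball of radius $R$ about $o$ in $X^{\mathcal U}$. Let $I=I(n)$ be intervals of indices in $[1,(T+3)/h]$ with $h|I|\le1$. We claim that
$$\liminf_n\ h\sum_{k\in I}\big(\varphi_k-\Psi(x_k)\big)\ge0 .\tag{21}$$

Let $\varepsilon>0$. For all large $L$ we have $G_L\ge\Psi-\varepsilon$ on $B_R$. Otherwise, since $G_L$ increases, there are $z_L\in B_R$ with $G_L(z_L)<\Psi(z_L)-\varepsilon$ for every $L$. Then $z=[z_L]$ satisfies $G(z)\le\Psi(z)-\varepsilon$, a contradiction.

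Fix such an $L$ that also satisfies $(1+R^2)\int(a-L)_+\,d\mu\le\varepsilon$. We have
$$\varphi_k\ge\psi_L(e_k,x_k)-(1+R^2)(a(e_k)-L)_+,\qquad\int\psi_L(e,\cdot)\,d\mu(e)\ge G_L .$$
For fixed $K$, shift indices and use (20) and (17):
$$\begin{aligned}h\sum_{k\in I}\psi_L(e_k,x_k)&=h\sum_{k\in I}\frac1K\sum_{i=0}^{K-1}\psi_L(e_{k+i},x_k)+o(1)\\&\ge h\sum_{k\in I}G_L(x_k)-\bar\Theta_{K,L,R}-o(1).\end{aligned}$$
So the left side of (21) is at least $-2\varepsilon-\bar\Theta_{K,L,R}$. By (18), the claim follows.

### Step 3: comparison with the flow

We use a discrete form of Bénilan's doubling of the time variable. Fix $y\in D_0$ and a small rational $\sigma\in(0,1)$. Put
$$y_j=S_{j\sigma}y,\qquad N=\lfloor\sigma/h\rfloor,\qquad I_j=\{jN+1,\dots,(j+1)N\}.$$
Write $\langle\cdot\rangle_j$ for the average over $k\in I_j$. For $0\le j\le\lceil T/\sigma\rceil$ set
$$A_j=\langle d^2(x_k,y_j)\rangle_j,\qquad Z_j=\langle\Phi_k-\Phi_{jN}\rangle_j .$$
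Below, $\varpi$ denotes quantities that are independent of $n$ and $j$ and tend to $0$ with $\sigma$. They may depend on $y$. Note that $F(S_ty)$ is bounded for $t$ in bounded intervals.

Apply (16) on $[j\sigma,(j+1)\sigma]$. The energy $F(S_ty)$ is nonincreasing, and $t\mapsto S_ty$ is uniformly continuous on bounded intervals. So for $z\in X^{\mathcal U}$ with $d(z,o)\le R$,
$$d^2(z,y_{j+1})-d^2(z,y_j)\le2\sigma\big(G(z)-F(y_{j+1})\big)+|\lambda|\sigma\,d^2(z,y_j)+\sigma\varpi .$$
This is a bound of the form $\Psi\le G$. Since $Nh\to\sigma$, (21) gives
$$\langle d^2(x_k,y_{j+1})\rangle_j-A_j\le2(\Phi_{(j+1)N}-\Phi_{jN})-2\sigma F(y_{j+1})+|\lambda|\sigma A_j+\sigma\varpi+o(1).\tag{22}$$

On the other hand, sum (2) with $z=y_j$ and use (17). Uniformly in $k\le l$,
$$d^2(x_l,y_j)-d^2(x_k,y_j)+2(\Phi_l-\Phi_k)\le2(l-k)hF(y_j)+|\lambda|h\sum_{i=k+1}^ld^2(x_i,y_j)+o(1).\tag{23}$$
Use (23) with $y_{j+1}$ and $l=k+N$, and average over $k\in I_j$:
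$$\begin{aligned}A_{j+1}-\langle d^2(x_k,y_{j+1})\rangle_j&+2\big(Z_{j+1}-Z_j+\Phi_{(j+1)N}-\Phi_{jN}\big)\\&\le2\sigma F(y_{j+1})+|\lambda|\sigma(A_j+A_{j+1})+\sigma\varpi+o(1).\end{aligned}$$
When we add (22), the block energies and the terms $F(y_{j+1})$ cancel:
$$(A_{j+1}+2Z_{j+1})-(A_j+2Z_j)\le2|\lambda|\sigma(A_j+A_{j+1})+\sigma\varpi+o(1).$$

By (19), $Z_j\ge-\varpi-o(1)$. By (23) with $k=j=0$, we have $A_0+2Z_0\le d^2(x,y)+\varpi+o(1)$. Summing over $j$ therefore gives
$$A_j\le d^2(x,y)+\varpi+4|\lambda|\sigma\sum_{i\le j}A_i+o(1).$$
For $8|\lambda|\sigma\le1$, Gronwall's lemma yields
$$A_j\le C_0\,d^2(x,y)+\varpi+o(1),$$
where $C_0$ depends only on $\lambda$ and $T$.

Finally, (19) and (23) give $d^2(x_l,y_j)\le d^2(x_k,y_j)+\varpi+o(1)$ whenever $0\le l-k\le2N$. For $l\in I_{j+1}$, average this over $k\in I_j$. For $l\le N$, take $k=j=0$. Letting $n\to\infty$ and then $\sigma\to0$, we obtain
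$$\limsup_n\ \max_{lh\le T}d(x_l,S_{lh}y)\le\sqrt{C_0}\,d(x,y).$$
Let $y\to x$ in $D_0$ and use the contraction estimate for $S$. This proves Theorem B. ∎

## 5. Inductive means

Let $X$ be a separable Hadamard space. The inductive means of a sequence $(z_n)$ are
$$s_1=z_1,\qquad s_n=\Big(1-\frac1n\Big)s_{n-1}\oplus\frac1nz_n .$$
Their convergence is known for bounded i.i.d. sequences [St1], for integrable i.i.d. sequences [Y], and for Kronecker systems [AnGS]. Pischke asks whether it holds for all measure-preserving systems, and for pairwise independent sequences [P, Questions 3.8 and 3.9]. A simpler block argument answers both questions.

**Theorem C.** *If $\frac1n\sum_{k\le n}\delta_{z_k}\to\nu$ in the Wasserstein distance $W_1$, then $s_n$ converges to the barycenter $b$ of $\nu$.*

*Proof.* Project the $z_k$ and $\nu$ onto $B_R$. The projection is $1$-Lipschitz, so the hypothesis is preserved. By convexity of the metric, $s_n$ moves by at most $\frac1n\sum_{k\le n}(d(z_k,o)-R)_+$. This tends to $\int(d(\cdot,o)-R)_+\,d\nu$, which also bounds the displacement of $b$ [St1] and tends to $0$ as $R\to\infty$. So we may assume that all points lie in a ball of diameter $\Delta$.

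The CAT(0) inequality gives
$$k\,d^2(s_k,b)\le(k-1)\,d^2(s_{k-1},b)+d^2(z_k,b)-\Big(1-\frac1k\Big)d^2(z_k,s_{k-1}).$$
Summing,
$$d^2(s_n,b)\le\frac1n\sum_{k=2}^n\big[d^2(z_k,b)-d^2(z_k,s_{k-1})\big]+\frac{\Delta^2(1+\log n)}n .$$
Fix $M$, and split the indices into blocks $(jn/M,(j+1)n/M]$, for $0\le j<M$. By Kantorovich duality, the empirical measure of each block tends to $\nu$ in $W_1$.

Since $d(s_k,s_{k-1})\le\Delta/k$, on block $j\ge1$ the points $s_{k-1}$ lie within $\Delta/j+o(1)$ of the first of them, say $s$. The average of the bracket over this block is therefore at most
$$\int\big[d^2(z,b)-d^2(z,s)\big]d\nu(z)+\frac{2\Delta^2}j+o(1)\le\frac{2\Delta^2}j+o(1).$$
On block $0$ the average is at most $\Delta^2$. Hence $\limsup_nd^2(s_n,b)\le\Delta^2(3+2\log M)/M$. Let $M\to\infty$. ∎

Convergence in $W_1$ can be tested on $d(\cdot,o)$ and a countable family of bounded Lipschitz functions. For an integrable stationary sequence, Birkhoff's theorem therefore gives the hypothesis almost surely, with $\nu$ the conditional law given the invariant $\sigma$-algebra. The barycenter of this law is Sturm's conditional expectation. For an integrable, pairwise independent, identically distributed sequence, Etemadi's theorem gives the hypothesis with $\nu$ the common law. So both questions have affirmative answers.
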